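\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\tp}{^{\mathrm t}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
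\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{teor}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{A short proof of the rank theorem for squares of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of C.~Flavi on the Waring rank of the square of a nondegenerate complex quadratic form in $n$ variables, according to which this rank is $(n^2+n+2)/2$ outside an explicit sparse set of dimensions. The upper bounds come from one binomial expansion, with no equations to solve. The lower bounds come from exchanging two square matrices in a product. The proof is self-contained and covers every case of the theorem, and for $n=8$ it lowers the upper bound from $45$ to $38$. Independently, we prove by a brief induction, without representation theory, that harmonic forms of degree $s+1$ generate the apolar ideal of the $s$-th power of the quadratic form.
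\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \textit{Waring rank} $\rk f$ of a form $f\in\bbC[x_1,\dots,x_n]$ of degree $d$ is the least $r$ for which there is a \textit{decomposition}
\[
f=\ell_1^d+\cdots+\ell_r^d
\]
with $\ell_1,\dots,\ell_r$ linear. This paper is about the powers of $q_n=x_1^2+\cdots+x_n^2$, and mainly about its square. We first recall what is known on the rank of $q_n^2$, and then explain how its computation can be shortened.

\subsection{Sums of fourth powers and quadratic forms}
Set
\[
T_n=\binom{n+1}{2}.
\]
Every decomposition of $q_n^2$ has at least $T_n$ summands, and one with exactly $T_n$ is called \textit{tight}. Real decompositions were studied by B.~Reznick in \cite[chapters 8--9]{Rez92}. The tight ones correspond to the tight spherical $5$-designs of P.~Delsarte, J.-M.~Goethals, and J.~J.~Seidel \cite{DGS77}, that is, to systems of $T_n$ equiangular lines in $\bbR^n$ (see also \cite{LS73,Kon95}). For $3\leq n\leq 7$, a cubature formula of A.~H.~Stroud \cite{Str67} yields real decompositions with at most $T_n+1$ summands. Over $\bbC$, C.~Flavi obtained the following result, which is the main theorem that we reprove.

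\begin{teor}[{\cite[Theorem 5.18]{Fla24}}]
For $n\geq 3$, one has:
\begin{enumerate}
\item $\rk(q_n^2)=T_n$ for $n=3,7,23$;
\item $T_n+1\leq\rk(q_n^2)\leq T_n+9$ for $n=8$;
\item $T_n\leq\rk(q_n^2)\leq T_n+1$ when $n>23$ and $n+2$ is an odd square;
\item $\rk(q_n^2)=T_n+1$ for all other $n$.
\end{enumerate}
\end{teor}

The lower bounds in \cite{Fla24} take several steps. The catalecticant maps of $q_n^s$ are diagonalized using the irreducibility of the spaces of harmonic forms. Isotropic points are then excluded from tight decompositions, the points are shown to have a common norm, and their mutual angles are found from the kernel of a further catalecticant. Finally, the points are counted according to their first three coordinates, in two different frames. The upper bounds are obtained by solving two systems of five nonlinear equations, one for $n\neq 8$, which extends Stroud's formula, and one for $n=8$. The same bounds are reported in \cite{Fla23b}. The case $n=4$ was also settled by G.~Kapustka, M.~Kapustka, and K.~Ranestad in \cite{KKR24}, through a computational study of apolar schemes. We know of no other proof of the whole theorem.

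\subsection{Weighted sums and Gram matrices}
After fixing notation in Section~\ref{sec:prel}, we treat in Section~\ref{sec:apolar} the other principal result of \cite{Fla24}, the description of the apolar ideal of $q_n^s$. It appears earlier in \cite[Theorem 3.8]{Fla23a} and, in another language, in the work of M.~Verbitsky and F.~A.~Bogomolov on hyperk\"ahler manifolds \cite{Ver96,Bog96}. We replace representation theory by an induction on $s$, based on classical formulas for harmonic forms. Nothing in that section is used later: the proof of the rank theorem consists of Sections~\ref{sec:tight} and~\ref{sec:rank}.

In Section~\ref{sec:tight} we read a decomposition of $q_n^2$ as a factorization of an explicit invertible map. In the tight case the factors are square, and exchanging them gives all the norms and angles in one formula. This device is standard for real tight designs and minimal cubature formulas. Our observation is that it needs no positivity, so that the passage to $\bbC$, isotropic points included, requires no extra work. The condition on $n$ then follows from a variant of the argument of P.~M.~Neumann \cite[Theorem 3.4]{LS73}, which we give in full. The examples for $n=3$ and $n=23$ are classical. The second is only quoted in \cite{Fla24}, and we include a construction.

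In Section~\ref{sec:rank} we prove the upper bounds. Here the new idea is to fix the linear forms and let the quadric vary. If $\sum_j w_j=8$ and $\sum_j w_jy_j=0$, the binomial theorem gives
\[
3\Bigl(\sum_j w_jy_j^2\Bigr)^2=\sum_{j<k}w_jw_k(y_j+y_k)^4+8\sum_j w_j(w_j-1)y_j^4,
\]
and it only remains to take as many weights as possible equal to $1$. This replaces both nonlinear systems. We obtain the theorem above with $T_8+2=38$ in place of $T_8+9=45$ (see Theorem~\ref{teo:main}).

\section{Preliminaries}\label{sec:prel}

Points of $\bbC^n$ are column vectors, $\bfe_1,\dots,\bfe_n$ is the standard basis, and $\one=(1,\dots,1)$. The product $\bfa\cdot\bfb=\sum_ja_jb_j$ is bilinear, not Hermitian.

We use two elementary facts without further mention. First, complex numbers have fourth roots. Hence a linear combination of $r$ fourth powers has rank at most $r$, and a nonzero scalar factor does not affect the rank. Second, a nondegenerate symmetric bilinear form on an $n$-dimensional complex space has an orthonormal basis. Hence any such form may replace the product above, and $\rk(Q^2)=\rk(q_n^2)$ for the associated quadratic form $Q$.

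\section{Apolarity and harmonic forms}\label{sec:apolar}

This section is independent of the rank theorem. In Section~\ref{sub:harm} we prove three classical facts on harmonic forms (see \cite{Hob31} and \cite[chapter 5]{ABR01}), and in Section~\ref{sub:ideal} we deduce the apolar ideal from them.

\subsection{Harmonic forms}\label{sub:harm}
Let $\calR_d$ be the space of forms of degree $d$ in $x_1,\dots,x_n$, with $\calR_d=0$ for $d<0$. Write $g\circ f=g(\partial_1,\dots,\partial_n)f$. The \textit{apolar ideal} of $f$ is $\Ann(f)=\{g\mid g\circ f=0\}$. Let $\Delta f=q_n\circ f$, and let $\calH_d$ be the kernel of $\Delta$ in $\calR_d$. The formulas of Leibniz and Euler give
\begin{equation}\label{eq:lap}
\Delta(q_n^kh)=2k(n+2d+2k-2)\,q_n^{k-1}h\qquad(h\in\calH_d,\ k\geq1).
\end{equation}
Derivatives of harmonic forms are harmonic, so Euler's formula $dh=\sum_jx_j\partial_jh$ also gives the inclusion of ideals $(\calH_d)\subseteq(\calH_{d-1})$ for $d\geq 1$.

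\begin{lem}\label{lem:harm}
Let $n\geq2$, $s\geq 1$, and $d\geq0$. Then:
\begin{enumerate}
\item $\calR_d=\calH_d\oplus q_n\calR_{d-2}$ \textup{(Fischer decomposition)};
\item $h\circ q_n^s=c_d\,q_n^{s-d}h$ for $h\in\calH_d$, where $c_d=2^ds(s-1)\cdots(s-d+1)$ vanishes exactly when $d>s$ \textup{(Hobson's formula)};
\item $q_n\calH_s\subseteq(\calH_{s+1})$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The Hermitian product $\langle f,g\rangle=\overline{g}\circ f$ on $\calR_d$ is positive definite, as one sees on monomials. Since $\langle f,q_ng\rangle=\langle\Delta f,g\rangle$, the space $\calH_d$ is the orthogonal complement of $q_n\calR_{d-2}$.

(2) The case $d=0$ is trivial. For $d\geq1$, Euler's formula and induction give
\[
d\,(h\circ q_n^s)=\sum_j\partial_j\bigl((\partial_jh)\circ q_n^s\bigr)
=c_{d-1}\sum_j\partial_j\bigl(q_n^{s-d+1}\partial_jh\bigr)
=2(s-d+1)c_{d-1}\,d\,q_n^{s-d}h.
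\]

(3) For $h\in\calH_s$, set $h_j=(n+2s-2)x_jh-q_n\partial_jh$. By \eqref{eq:lap} and $\Delta(x_jh)=2\partial_jh$, we have $h_j\in\calH_{s+1}$. Moreover $\sum_jx_jh_j=(n+s-2)q_nh$, and $n+s-2>0$.
\end{proof}

\subsection{Generators of the apolar ideal}\label{sub:ideal}
The Laplace operator sends $q_n^s$ to a multiple of $q_n^{s-1}$, which suggests an induction on $s$. We must assume $n\geq2$, since in one variable $\calH_d=0$ for $d\geq 2$.

\begin{teo}\label{teo:apolar}
If $n\geq2$ and $s\geq0$, then $\Ann(q_n^s)=(\calH_{s+1})$.
\end{teo}
\begin{proof}
For $s=0$ both sides are $(x_1,\dots,x_n)$. Let $s\geq1$. Lemma~\ref{lem:harm}(2) gives $(\calH_{s+1})\subseteq\Ann(q_n^s)$. Conversely, take $g\in\Ann(q_n^s)$ homogeneous of degree $d$, and write $g=h+q_ng'$ with $h\in\calH_d$ and $g'\in\calR_{d-2}$. By \eqref{eq:lap},
\[
0=h\circ q_n^s+2s(n+2s-2)\,g'\circ q_n^{s-1}.
\]
If $d\leq s$, the second summand is divisible by $q_n^{s-d+1}$, because each derivative removes at most one factor $q_n$. Then $q_n$ divides $h$ by Lemma~\ref{lem:harm}(2), and so $h=0$ by Lemma~\ref{lem:harm}(1). If $d>s$, then $h\in(\calH_d)\subseteq(\calH_{s+1})$. In both cases $h\in(\calH_{s+1})$ and the first summand vanishes. Thus $g'\in\Ann(q_n^{s-1})=(\calH_s)$ by induction, and $g\in(\calH_{s+1})$ by Lemma~\ref{lem:harm}(3).
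\end{proof}

\section{Tight decompositions and equiangular points}\label{sec:tight}

We now begin the proof of the rank theorem. In Section~\ref{sub:gram} we characterize tight decompositions by their Gram matrices and derive the lower bounds. In Section~\ref{sub:ex} we apply the same criterion to the examples in $3$ and $23$ variables.

\subsection{The Gram matrix of a tight decomposition}\label{sub:gram}
The criterion rests on the fact that a left inverse of a square matrix is also a right inverse.

\begin{prop}\label{prop:gram}
We have $\rk(q_n^2)\geq T_n$, with equality if and only if there are $T_n$ points $\bfa_j\in\bbC^n$ such that
\begin{equation}\label{eq:equi}
\bfa_j\cdot\bfa_j=\sqrt{n+2},\qquad \bfa_j\cdot\bfa_k=\pm1\quad(j\neq k).
\end{equation}
\end{prop}
\begin{proof}
Let $\calS$ be the space of complex symmetric $n\times n$ matrices, of dimension $T_n$. It has the mutually inverse endomorphisms
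\[
L(X)=X+\frac{\tr X}{2}\,I,\qquad L^{-1}(X)=X-\frac{\tr X}{n+2}\,I.
\]
Given $\bfa_1,\dots,\bfa_r\in\bbC^n$, define linear maps $U\colon\bbC^r\to\calS$ and $V\colon\calS\to\bbC^r$ by $U(\bfe_k)=\bfa_k\bfa_k\tp$ and $V(X)=(\bfa_j\tp X\bfa_j)_j$. Consider the equation
\begin{equation}\label{eq:dec}
\sum_{j=1}^r(\bfa_j\cdot\bfx)^4=\frac{3(n+1)}{2}\,q_n^2.
\end{equation}
The Hessian matrix of $q_n^2$ is $8\bfx\bfx\tp+4q_nI$, so the two sides have Hessian matrices $12\,UV(\bfx\bfx\tp)$ and $12(n+1)L(\bfx\bfx\tp)$. A quartic form is determined by its Hessian matrix, and the matrices $\bfx\bfx\tp$ span $\calS$. Hence \eqref{eq:dec} is equivalent to
\[
(L^{-1}U)V=(n+1)\,\id_{\calS}.
\]
This forces $r\geq T_n$. If $r=T_n$, it is equivalent to $V(L^{-1}U)=(n+1)\,\id_{\bbC^r}$, whose entries read
\begin{equation}\label{eq:entries}
(\bfa_j\cdot\bfa_k)^2-\frac{(\bfa_j\cdot\bfa_j)(\bfa_k\cdot\bfa_k)}{n+2}=(n+1)\,\delta_{jk}.
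\end{equation}
Clearly \eqref{eq:equi} implies \eqref{eq:entries}. Conversely, \eqref{eq:entries} for $j=k$ says that $(\bfa_j\cdot\bfa_j)^2=n+2$. Multiplying a point by $\sqrt{-1}$ preserves \eqref{eq:entries}, so we can arrange that $\bfa_j\cdot\bfa_j=\sqrt{n+2}$ for all $j$. Then \eqref{eq:entries} for $j\neq k$ says that $(\bfa_j\cdot\bfa_k)^2=1$.
\end{proof}

The Gram matrix of these points has integer entries off the diagonal, and Neumann's argument applies to it.

\begin{teo}\label{teo:odd}
If $n\geq4$ and $\rk(q_n^2)=T_n$, then $m=\sqrt{n+2}$ is an odd integer.
\end{teo}
\begin{proof}
The Gram matrix $G=(\bfa_j\cdot\bfa_k)$ of the points \eqref{eq:equi} has order $T_n>2n$ and rank at most $n$, so its minors of order $n+1$ vanish.

If $m$ is irrational, the automorphism $m\mapsto-m$ of $\bbQ(m)$ sends $G$ to a matrix $G'$ of rank at most $n$. Then $G-G'=2mI$ gives $T_n\leq 2n$, a contradiction.

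If $m$ is an even integer, the reduction of $G$ modulo $2$ has rank at most $n$, and it differs from $I$ by the all-ones matrix. Then $T_n\leq n+1$, again a contradiction.
\end{proof}

\subsection{Tight decompositions in 3 and 23 variables}\label{sub:ex}
The example in $23$ variables is the well-known system of $276$ equiangular lines (see \cite{LS73,DGS77}), which comes from the design of E.~Witt \cite{Wit38}. For completeness we derive the design from R.~Turyn's construction of the Golay code (see \cite[chapter 18]{MS77}).

\begin{lem}[Witt]\label{lem:witt}
There are $253$ subsets of $\{1,\dots,23\}$ of size $7$, any two of which share $1$ or $3$ elements.
\end{lem}
\begin{proof}
We identify binary words with their supports. Index the coordinates of $\bbF_2^8$ by $\bbZ/7\bbZ\cup\{\infty\}$. The words $0$ and $\one$, the seven words $\{j,j+1,j+3,\infty\}$, and their complements form a subspace $K$, the extended Hamming code. Its image $K'$ under $j\mapsto-j$ satisfies $K\cap K'=\{0,\one\}$. Let
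\[
C=\{(a+c,\ b+c,\ a+b+c)\mid a,b\in K,\ c\in K'\}\subseteq\bbF_2^{24}.
\]
The three blocks of a word add up to $c$, so $|C|=2^{12}$. Since $K$ and $K'$ are self-orthogonal, the generators $(a,0,a)$, $(0,b,b)$, $(c,c,c)$ are pairwise orthogonal, and their weights are divisible by $4$. Both properties pass to all words of $C$.

No word has weight $4$. Indeed, its blocks would have even weights, so one of them would vanish, giving $c\in K\cap K'$. All blocks would then lie in $K$, so only one could be nonzero. That block would equal $c$, whose weight is $0$ or $8$.

Deleting a coordinate thus gives $2^{12}$ words of $\bbF_2^{23}$ at mutual distance at least $7$. The balls of radius $3$ around them have $1+23+253+1771=2^{11}$ elements each, so they partition $\bbF_2^{23}$. Hence each set of size $4$ is contained in exactly one word of weight $7$. There are therefore $\binom{23}{4}/\binom74=253$ such words, and two of them share at most $3$ elements. The number shared is odd, because the corresponding words of $C$ are orthogonal and both contain the deleted coordinate.
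\end{proof}

\begin{prop}\label{prop:ex}
If $n=3$ or $n=23$, then $\rk(q_n^2)=T_n$.
\end{prop}
\begin{proof}
We exhibit points satisfying \eqref{eq:equi}. For $n=3$, let $\varphi=(1+\sqrt5)/2$ and take the six cyclic shifts of $\varphi^{-1/2}(0,1,\pm\varphi)$, which span the diagonals of an icosahedron. Then \eqref{eq:equi} follows from $\varphi+\varphi^{-1}=\sqrt5$ and $\varphi-\varphi^{-1}=1$.

For $n=23$, use on $\bbC^{23}$ the bilinear form
\[
\beta(\bfa,\bfb)=\bfa\cdot\bfb-\tfrac{2}{49}(\one\cdot\bfa)(\one\cdot\bfb),
\]
which is nondegenerate since its eigenvalues are $1$ and $3/49$. Take the indicator vectors $\bfu_B$ of the sets $B$ of Lemma~\ref{lem:witt} and the vectors $\bfv_j=\one-2\bfe_j$. These are $253+23=T_{23}$ points, and
\[
\beta(\bfu_B,\bfu_{B'})=|B\cap B'|-2,\qquad
\beta(\bfv_j,\bfv_k)=1+4\delta_{jk},\qquad
\beta(\bfu_B,\bfv_j)=1-2|B\cap\{j\}|.
\]
So $\beta$ takes the value $5$ on equal points and $\pm1$ on distinct ones.
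\end{proof}

\section{Upper bounds and the rank}\label{sec:rank}

In Section~\ref{sub:id} we prove the identity that gives all the remaining upper bounds. In Section~\ref{sub:main} we assemble the theorem.

\subsection{A weighted identity}\label{sub:id}
We work on a hyperplane of $\bbC^{n+1}$, with coordinates $y_0,\dots,y_n$.

\begin{prop}\label{prop:id}
Let $w_0,\dots,w_n$ be nonzero complex numbers with sum $8$, and let $W$ be the hyperplane $\sum_jw_jy_j=0$. Then $Q=\sum_jw_jy_j^2$ is nondegenerate on $W$, and on $W$ we have
\begin{equation}\label{eq:id}
3Q^2=\sum_{0\leq j<k\leq n}w_jw_k(y_j+y_k)^4+8\sum_{j=0}^nw_j(w_j-1)y_j^4.
\end{equation}
\end{prop}
\begin{proof}
The form $Q$ is nondegenerate on $\bbC^{n+1}$, and $W$ is the $Q$-orthogonal complement of $\one$. Since $Q(\one)=8\neq0$, the first claim follows. Set $p_d=\sum_jw_jy_j^d$, so that $p_0=8$, $p_1=0$, and $p_2=Q$ on $W$. By the binomial theorem,
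\[
\sum_{j,k=0}^nw_jw_k(y_j+y_k)^4=2p_0p_4+8p_1p_3+6p_2^2=16\sum_{j=0}^nw_jy_j^4+6Q^2.
\]
The left side equals $2\sum_{j<k}w_jw_k(y_j+y_k)^4+16\sum_jw_j^2y_j^4$, which gives \eqref{eq:id}.
\end{proof}

\begin{cor}\label{cor:upper}
We have $\rk(q_n^2)\leq T_n+1$ for $n\neq8$. Moreover, $\rk(q_7^2)\leq T_7$ and $\rk(q_8^2)\leq T_8+2$.
\end{cor}
\begin{proof}
The first sum in \eqref{eq:id} has $T_n$ terms, and the second has one term for each weight different from $1$. For $n\neq8$, take the weights $(8-n,1,\dots,1)$, which all equal $1$ when $n=7$. For $n=8$, take $(\frac12,\frac12,1,\dots,1)$.
\end{proof}

\begin{rem}
For the weights $(8-n,1,\dots,1)$, the summands of \eqref{eq:id} fall into permutation orbits of sizes $\binom n2$, $n$, and $1$. This is the pattern of \cite{Str67} and \cite[Theorem 5.9]{Fla24}, so in this case we claim only the derivation as new. The radicals of those formulas are absent because we never diagonalize $Q$ on $W$. Equal weights give the vertices and edge midpoints of a regular simplex, as in the cubature formula of I.~P.~Mysovskikh \cite{Mys80}.
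\end{rem}

\subsection{The rank of the square}\label{sub:main}
We can now state the theorem of \cite{Fla24}, with the improved bound in eight variables.

\begin{teo}\label{teo:main}
For $n\geq 3$, one has:
\begin{enumerate}
\item $\rk(q_n^2)=T_n$ for $n=3,7,23$;
\item $T_n+1\leq\rk(q_n^2)\leq T_n+2$ for $n=8$;
\item $T_n\leq\rk(q_n^2)\leq T_n+1$ when $n>23$ and $n+2$ is an odd square;
\item $\rk(q_n^2)=T_n+1$ for all other $n$.
\end{enumerate}
\end{teo}
\begin{proof}
Proposition~\ref{prop:gram} gives $\rk(q_n^2)\geq T_n$. In cases (2) and (4) we have $n\geq4$ and $n+2$ is not an odd square, so the inequality is strict by Theorem~\ref{teo:odd}. The upper bounds are Proposition~\ref{prop:ex} and Corollary~\ref{cor:upper}.
\end{proof}

\begin{rem}
We do not decide whether $\rk(q_8^2)$ is $37$ or $38$. The alternative in case (3) is exactly the existence problem for real tight spherical $5$-designs. Indeed, for points satisfying \eqref{eq:equi}, applying the Laplace operator to \eqref{eq:dec} gives $\sum_j\bfa_j\bfa_j\tp=cI$ with $c=(n+1)\sqrt{n+2}/2$. The real symmetric matrix $G$ therefore satisfies $G^2=cG$. So it is positive semidefinite of rank at most $n$, and \eqref{eq:equi} has a solution in $\bbR^n$. The nonexistence results of \cite{BMV04,NV12,Xu26} thus apply to the complex rank. For example, there is no tight spherical $5$-design in dimension $47$ or $79$ by \cite{BMV04}, and hence $\rk(q_n^2)=T_n+1$ for these two values of $n$.
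\end{rem}

\begin{thebibliography}{BMV04}

\bibitem[ABR01]{ABR01} S.~Axler, P.~Bourdon, and W.~Ramey, \emph{Harmonic function theory}, 2nd ed., Springer, 2001.

\bibitem[BMV04]{BMV04} E.~Bannai, A.~Munemasa, and B.~Venkov, \emph{The nonexistence of certain tight spherical designs}, Algebra i Analiz \textbf{16} (2004), no.~4, 1--23.

\bibitem[Bog96]{Bog96} F.~A.~Bogomolov, \emph{On the cohomology ring of a simple hyperk\"ahler manifold (on the results of Verbitsky)}, Geom. Funct. Anal. \textbf{6} (1996), 612--618.

\bibitem[DGS77]{DGS77} P.~Delsarte, J.-M.~Goethals, and J.~J.~Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem[Fla23a]{Fla23a} C.~Flavi, \emph{Border rank of powers of ternary quadratic forms}, arXiv:2208.07921.

\bibitem[Fla23b]{Fla23b} C.~Flavi, \emph{Upper bounds for the rank of powers of quadrics}, arXiv:2305.06470.

\bibitem[Fla24]{Fla24} C.~Flavi, \emph{Decompositions of powers of quadrics}, arXiv:2411.03161.

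\bibitem[Hob31]{Hob31} E.~W.~Hobson, \emph{The theory of spherical and ellipsoidal harmonics}, Cambridge University Press, 1931.

\bibitem[KKR24]{KKR24} G.~Kapustka, M.~Kapustka, and K.~Ranestad, \emph{Variety of apolar schemes to powers of quadrics}, arXiv:2409.13352.

\bibitem[K\"on95]{Kon95} H.~K\"onig, \emph{Isometric imbeddings of Euclidean spaces into finite dimensional $l_p$-spaces}, Banach Center Publ. \textbf{34} (1995), 79--87.

\bibitem[LS73]{LS73} P.~W.~H.~Lemmens and J.~J.~Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

\bibitem[MS77]{MS77} F.~J.~MacWilliams and N.~J.~A.~Sloane, \emph{The theory of error-correcting codes}, North-Holland, 1977.

\bibitem[Mys80]{Mys80} I.~P.~Mysovskikh, \emph{The approximation of multiple integrals by using interpolatory cubature formulae}, in Quantitative approximation, Academic Press, 1980, 217--243.

\bibitem[NV12]{NV12} G.~Nebe and B.~Venkov, \emph{On tight spherical designs}, Algebra i Analiz \textbf{24} (2012), no.~3, 163--171.

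\bibitem[Rez92]{Rez92} B.~Reznick, \emph{Sums of even powers of real linear forms}, Mem. Amer. Math. Soc. \textbf{96} (1992), no.~463.

\bibitem[Str67]{Str67} A.~H.~Stroud, \emph{Some fifth degree integration formulas for symmetric regions II}, Numer. Math. \textbf{9} (1967), 460--468.

\bibitem[Ver96]{Ver96} M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996), 601--611.

\bibitem[Wit38]{Wit38} E.~Witt, \emph{\"Uber Steinersche Systeme}, Abh. Math. Sem. Univ. Hamburg \textbf{12} (1938), 265--275.

\bibitem[Xu26]{Xu26} Z.~Xu, \emph{Arithmetic nonexistence conditions for tight spherical $5$-designs}, arXiv:2609.36725.

\end{thebibliography}

\end{document}
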